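# The Compact Approximation Property does not imply the Approximation Property for C\*-algebras or Banach Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**: We construct a separable exact C\*-algebra which has the compact approximation property but not the approximation property. A second construction gives a uniformly convex Banach lattice which fails the approximation property although its identity is a strong limit of positive compact contractions.

*2020 Mathematics Subject Classification: primary 46B28; secondary 46B42, 46L05*

---

A Banach space has the *approximation property* when its identity operator is a limit of finite rank operators, uniformly on compact sets. It has the *compact approximation property* when compact operators can be used instead. The words *bounded* and *metric* are added when the approximating operators can be chosen uniformly bounded, or contractive.

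Enflo [E] found a space without the approximation property. Willis [W] proved that the compact approximation property is strictly weaker, even for uniformly convex spaces. His examples were used by Casazza and Jarchow [C & J], and his method was recently adapted by Aznay and Chabbabi [A & C] to control the cotype of the space and its dual. The approximation property can also fail in the presence of an order or a multiplication. Szankowski showed this for a Banach lattice [Sz1] and for $B(H)$ [Sz2], and de Laat [dL] for the exact algebra $C^*_r(SL_3(\mathbb Z))$. To my knowledge, the two approximation properties have not been separated in either class. Willis's construction rests on a scale of spaces with compact inclusions, and there is no such scale of infinite dimensional C\*-algebras. We prove the following.

**Theorem.** *(a) There is a separable exact C\*-algebra which has the compact approximation property but not the approximation property.*

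*(b) For $1<r<p<\infty$ there is a closed sublattice of a space $L^p(L^r)$ which carries a strongly continuous semigroup of positive contractions, compact at all positive times, but does not have the approximation property.*

In particular, a compact operator on an exact C\*-algebra need not be a norm limit of finite rank operators. Nor need a positive compact operator on a uniformly convex lattice.

Both proofs use Grothendieck's criterion, see [L & T], Theorem 1.e.4, in the following form. *A space $X$ fails the approximation property if some sequence of finite rank operators converges in the projective norm $\|\cdot\|_\wedge$ of $X^*\widehat\otimes X$, tends to zero pointwise, and has traces with a non-zero limit.* The telescoping of traces goes back to [E], and the use of signs on the pieces of a partition to [Sz1]. From [W] we take the idea of moving along a continuous scale and averaging over the distance moved.

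The C\*-algebra is a semicircular algebra over a commutative base, of the kind introduced by Shlyakhtenko [Sh]. The base consists of functions of infinite configurations of particles which perform random walks on a graph. Random deletion of particles replaces Willis's inclusions. Deletion is not itself compact, but the rapid mixing of the walks will allow us to subtract its non-compact part.

Let $N_1$ be a sufficiently large power of $2$, and put
$$N_0=0,\qquad N_{k+1}=2^{N_k^3}\ \ (k\ge1),\qquad \eta_k=1/N_{k+5},\qquad \ell_k=N_k^{2/3}.$$

**Lemma 1.** *There is a graph with finite levels $U_1,U_2,\dots$, and edges only between consecutive levels, such that:*

*(i) the graph between $U_k$ and $U_{k+1}$ is biregular, with degrees at least $1/\eta_k$;*

*(ii) distinct vertices of $U_{k+1}$ share at most a proportion $\eta_k$ of their neighbours in $U_k$;*

*(iii) after two steps from any vertex of $U_k$, each to a uniformly chosen neighbour in a prescribed level, the distribution is within $\eta_k$, in total variation, of the uniform distribution on the final level.*

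**Proof.** Take $|U_k|=N_{k+10}^{10}$ and $q_k=N_{k+6}$. To join $U_k$ to $U_{k+1}$, split both into blocks of size $q_k$ and put an independent uniform perfect matching between each pair of blocks. This gives (i).

Let $u\ne u'$ lie in levels adjacent to $U_m$. If they are in the same block for the graph joining them to $U_m$, they have no common neighbour there. Otherwise, given the neighbours of $u$, the number of common neighbours in $U_m$ is a sum of independent indicators. Its mean is $|U_m|/qq'\ge N_{m+10}^9$, where $q,q'$ are the relevant block sizes. By Chernoff's inequality, the relative error exceeds $1/N_{m+7}$ with probability at most $2\exp(-N_{m+10}^8)$. There are at most $4\cdot2^{20N_{m+10}^3}$ pairs, so with positive probability this happens for no pair and no $m$. Then (ii) and (iii) hold. ♠

For $0\le t<1$ put
$$N_k(t)=(k+1)^{-t}N_k,\qquad M_k=N_{k-1}(t)+N_k(t),\qquad \pi_k=N_{k-1}(t)/M_k\le 2N_{k-1}/N_k .$$
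The *$t$-walk* moves from a vertex of $U_k$ to a uniformly chosen neighbour, in $U_{k-1}$ with probability $\pi_k$ and in $U_{k+1}$ otherwise. It is reversible for the measure which spreads mass $M_k$ evenly over each $U_k$.

Let $Z$ be the set of $z=(t,\sigma,I_1,I_2,\dots)$, where $t,\sigma\in[0,1)$ and the $I_k$ are sets of integers with
$$\{m:|m-N_k(t)|<(2-\sigma)\ell_k\}\ \subseteq\ I_k\ \subseteq\ \{m:|m-N_k(t)|\le(2+\sigma)\ell_k\}.$$
A configuration $x$ of particles on the graph is *$z$-admissible* if, at every level $k$, no vertex is occupied twice and the number of particles belongs to $I_k$. In that case $4N_{k-1}<|x\cap U_k|\le2N_k(t)$.

If the particles of a $z$-admissible configuration take one independent step of the $t$-walk, then
$$\mathbb P(\text{admissibility fails at level }k)\le CN_k^{-1/3}.\tag{1}$$
Indeed, the new number at level $k$ is a sum of independent indicators with mean $N_k(t)+O(N_{k-1}+1)$, so Chebyshev's inequality applies. A double occupation has probability at most $(4N_{k+1})^2\eta_{k-1}$.

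Let $\Gamma_n$ consist of the pairs $(z,\gamma)$, where $\gamma$ is a set of $n$-step walks whose positions at each time $j$ form a $z$-admissible configuration $x_j$. We call $\gamma$ a *path*. Paths can be reversed and concatenated. With the product topology, $\Gamma_n$ is locally compact and second countable. Call a compactly supported continuous function on $\Gamma_n$ *local* if it involves only $t,\sigma$ and finitely many levels. Local functions are dense in $C_0(\Gamma_n)$.

For $v=(z,x)\in\Gamma_0$, start independent $n$-step $t$-walks at the points of $x$, and let $\mu_v^n$ be their law restricted to the outcomes which are paths. By (1), when a local function is integrated against $\mu^n_v$, the admissibility conditions above level $m$ may be dropped with an error which tends to zero uniformly as $m\to\infty$. Such integrals therefore depend continuously on $v$.

For a function $f$ on $\Gamma_n$ and $0\le j\le n$, regard $f(z,\alpha^{-1}\beta)$ as the kernel of an operator from $L^2(\mu_v^{n-j})$ to $L^2(\mu^j_v)$. Let $\|f\|_j$ and $|f|_j$ be the suprema over $v$ of its operator norm and its Hilbert–Schmidt norm. Then $\|f\|_j\le|f|_j\le\|f\|_\infty$. Let $E_n$ be the separated completion of $C_0(\Gamma_n)$ for $\|f\|=\max_j\|f\|_j$.

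On $\mathcal F_v=\bigoplus_{m\ge0}L^2(\mu_v^m)$ define, suppressing $z$,
$$(W_j(f)\xi)(\gamma\alpha)=\int f(\alpha^{-1}\beta)\,\xi(\gamma\beta)\,d\mu^{n-j}(\beta),\qquad W(f)=\sum_{j=0}^nW_j(f).$$
Here $\alpha$ has length $j$, both $\alpha$ and $\beta$ start at the end of $\gamma$, and $W_j(f)\xi$ vanishes on paths shorter than $j$. Clearly $\|W(f)\|\le(n+1)\|f\|$. Let $A$ be the closed linear span in $\prod_vB(\mathcal F_v)$ of all $W(f)$ with $f\in C_0(\Gamma_n)$, $n\ge0$.

The next lemma is a form of the inequalities and multipliers of Haagerup [H] and Ricard and Xu [R & X].

**Lemma 2.** *$A$ is a separable exact C\*-algebra. Each $E_n$ is isomorphic to a complemented subspace of $A$. If every $E_n$ has the compact approximation property, then so does $A$.*

**Proof.** The adjoint of $W(f)$ is obtained by conjugating $f$ and reversing paths. In a product $W(f)W(g)$, group the terms by the number $c$ of steps created by $g$ and then annihilated by $f$. This gives $\sum_cW(h_c)$, where
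$$h_c(\alpha\beta)=\int f(\alpha\delta)g(\delta^{-1}\beta)\,d\mu^c(\delta).$$
Thus $A$ is a separable C\*-algebra. It lies in the algebra generated by $W(C_0(\Gamma_0))$ and the creation operators $W_1(f)$, $f\in C_0(\Gamma_1)$. That algebra is a quotient of the Toeplitz algebra of a correspondence over $C_0(\Gamma_0)$. Toeplitz algebras over nuclear algebras are nuclear, see [K], Theorem 7.2, so $A$ is exact.

Splitting off the first step, with endpoint $v'$, gives $\mathcal F_v=\mathbb C\oplus\int^\oplus\mathcal F_{v'}\,d\mu^1_v$. For a bounded measurable field of operators $S$, put $\theta(S)_v=0\oplus\int^\oplus S_{v'}\,d\mu_v^1$. If $S=\sum W(f_n)$ is a finite sum, the $(j,l)$ block of $S-\theta(S)$ is the kernel operator of $f_{j+l}$. Hence $\|f_n\|\le2\|S\|$. So $Q_nS=W(f_n)$ defines a projection of norm at most $2(n+1)$ onto a copy of $E_n$.

For $0<r<1$, let $D$ be multiplication by $r^m$ on $L^2(\mu^m_v)$, and put
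$$\Phi(S)=DSD+(1-r^2)\sum_{m\ge1}\theta^m(DSD).$$
The sum is finite on each block, and $\Phi(S)-\theta\Phi(S)=D(S-\theta S)D$. It follows that the completely positive map $\Phi$ is unital and restricts to $\sum r^nQ_n$ on $A$. These restrictions are therefore contractions, and they tend strongly to the identity as $r\to1$. Each series converges in norm. To approximate the identity on a compact set, truncate the series and follow each $Q_n$ by a suitable compact operator on its range. ♠

**Proposition 1.** *$A$ does not have the approximation property.*

**Proof.** It is enough to treat $E_1$. The norm of $f\in E_1$ is the supremum of the $L^2(\mu_v^1)$ norms of $f$ and of its reversal.

Fix $z_0\in Z$ with $t=\sigma=0$. Take a Poisson process on the oriented edges, with intensity $N_k$ spread evenly over the edges from $U_k$ to $U_{k+1}$, and likewise in the opposite direction. Let $\lambda$ be its law restricted to $\{\omega:(z_0,\omega)\in\Gamma_1\}$. The estimates used for (1) show that $\lambda\ne0$. Given the initial points, the edges are independent steps of the $0$-walk, and the process is invariant under reversal. So, if $\Pi$ is the law of the initial points and $Y$ is a Borel set of configurations,
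$$\int_{x_j\in Y}|f(z_0,\omega)|\,d\lambda\le\Pi(Y)\|f\|\qquad(j=0,1).\tag{2}$$

For a kernel $\kappa(\omega,\omega')$ involving finitely many levels, define a finite rank operator by
$$(u(\kappa)f)(z,\omega')=(1-t)(1-\sigma)\int f(z_0,\omega)\kappa(\omega,\omega')\,d\lambda(\omega).$$
Its trace is $\int\kappa(\omega,\omega)\,d\lambda$. Suppose that $\kappa\le\phi$ are two such kernels with values in $\{0,1\}$, and that:

- $\kappa$ is determined by the truth values of $R$ equations $F(\omega)=F'(\omega')$, each involving finitely many levels;
- $\phi$ depends on $\omega$ only through one of its endpoints $x_j$;
- $\|\phi(\omega,\cdot)\|\le\varepsilon$ for every $\omega$.

Then
$$\|u(\kappa)\|_\wedge\le3^R\varepsilon.\tag{3}$$
To see this, expand $\kappa$ into at most $3^R$ signed products of indicators of the equations. Each indicator is an average of $\epsilon(F(\omega))\epsilon(F'(\omega'))$ over random sign functions $\epsilon$. As $\kappa=\kappa\phi$, we are left with kernels $g(\omega)g'(\omega')\phi(\omega,\omega')$ in which $|g|=|g'|=1$. Partition according to the finitely many relevant coordinates of $x_j$. By (2), such a kernel gives a tensor of projective norm at most $\varepsilon$, which proves (3).

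Put $X_k=x_0\cap U_k$ for even $k$, and $X_k=x_1\cap U_k$ for odd $k$. Let $\omega_k$ be the set of steps of $\omega$ joining $X_k$ and $X_{k+1}$. Each point of $X_{k+1}$ lies on exactly one step of $\omega_k\cup\omega_{k+1}$. Primes denote the same objects for $\omega'$. Let $\kappa_k$ be the indicator that
$$|X_i\cap X_i'|>4N_{i-1}\quad\text{and}\quad\omega_i\cap\omega_i'\ne\emptyset\qquad\text{for all }i\le k.$$
Then $\kappa_k(\omega,\omega)=1$, so all the $u(\kappa_k)$ have the same non-zero trace. Also $\int\kappa_k(\omega,\omega')\,d\lambda(\omega)\le2N_k^2\eta_k$ for every $\omega'$, so $\|u(\kappa_k)\|\to0$ by the Cauchy–Schwarz inequality.

List the elements of each $X_i$ and $\omega_i$ in a fixed order. Pad the lists to length $2N_i$ with dummy symbols, using different symbols for $\omega'$. This shows that $\kappa_k$ is determined by at most $9N_k^2$ equations. Now write $\kappa_k-\kappa_{k+1}=\kappa'+\kappa''$, where $\kappa'$ is the part on which $|X_{k+1}\cap X'_{k+1}|\le4N_k$.

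We have $\kappa'=\kappa_k\phi$, where $\phi$ is the indicator that $|X_{k+1}\cap X_{k+1}'|\le4N_k$ and that some step of $\omega'_k$ meets $X_{k+1}$. It depends on $\omega$ only through $X_{k+1}$. We bound the probability that $\phi=1$ when either endpoint of $\omega'$ is given.

- Given the endpoint containing $X'_{k+1}$, one of at most $4N_k$ particles must step down. The probability is at most $8N_k^2/N_{k+1}$.
- Given the other endpoint, a particle of $X_k'$ must land in $X_{k+1}$. The probability is at most $4N_kN_{k+1}\eta_k$.

The proof of (3), with only $\kappa_k$ expanded, gives
$$\|u(\kappa')\|_\wedge\le3^{9N_k^2}(8N_k^2/N_{k+1})^{1/2}.$$

Suppose next that $\kappa''=1$. Since $|X_{k+1}\cap X'_{k+1}|>|\omega_k|+|\omega'_k|$, some point is joined to $y\in X_{k+2}$ by $\omega$ and to $y'\in X'_{k+2}$ by $\omega'$. Moreover $y\neq y'$, because $\omega_{k+1}\cap\omega'_{k+1}=\emptyset$. So we may now let $\phi$ be the indicator of two conditions: $X_k\cap X_k'\ne\emptyset$; and $\omega'_{k+1}$ joins some $y'\in X'_{k+2}$ to a neighbour of $X_{k+2}\setminus\{y'\}$. This depends on only one endpoint of $\omega$.

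- Given the endpoint of $\omega'$ containing $X'_{k+2}$, the second condition has probability at most $4N_{k+2}^2\eta_{k+1}$, by Lemma 1(ii).
- Given the other endpoint, the first condition has probability at most $8N_kN_{k+1}\eta_{k-1}$.

Hence
$$\|u(\kappa'')\|_\wedge\le3^{9N_{k+1}^2}\,2N_{k+2}N_{k+4}^{-1/2}.$$
Both bounds are summable in $k$, and Grothendieck's criterion applies. ♠

Two more lemmas are needed for the compact approximation property. To *thin* a configuration is to keep each particle independently, with a probability depending on its position. Let $\Pi_t$ be the Poisson process with intensity $N_m(t)$ spread evenly over each $U_m$.

**Lemma 3.** *(i) Let $y$ consist of independent random particles, or be a Poisson process. Let $y'$ be a thinning with all retention probabilities at most $\rho$. If $|g|\le1$, then $\mathbb E[g(y')\mid y]$ has variance at most $\rho$.*

*(ii) Let $y$ be obtained from a $z$-admissible $x$ by two independent steps of the $t$-walk. Replacing the part of $y$ above level $J$ by that of an independent copy of $\Pi_t$ changes its law by $o(1)$ in total variation as $J\to\infty$, uniformly in $(z,x)$.*

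**Proof.** (i) First keep each index with probability $\rho$, obtaining a random set $R$, and then thin further. The function in question becomes $F=\mathbb E_Rg_R$, where $|g_R|\le1$ and $g_R$ involves only the particles indexed by $R$. In the orthogonal (Hoeffding) decomposition of the product space, $F_S=\mathbb E_R1_{S\subseteq R}(g_R)_S$. Therefore $\|F_S\|_2^2\le\rho^{|S|}\mathbb E_R\|(g_R)_S\|_2^2$. Sum over non-empty finite $S$. For a Poisson process, restrict to finitely many levels and approximate by many independent particles, each absent with probability near one.

(ii) Condition on the levels visited by the particles. At most $6N_{m+2}$ particles finish at level $m$. By Lemma 1(iii), the final positions above $J$ may be made independent and uniform at a total cost of $\sum_{m>J}6N_{m+2}\eta_{m-2}$. It remains to compare the numbers of particles.

The number at level $m$ is $B_m+R_m$, where $B_m$ counts arrivals from level $m+2$. The variable $B_m$ is binomial, with success probability $\pi_{m+2}\pi_{m+1}$ and mean $N_m(t)+O(1)$. It is independent of the walks starting below level $m+2$. These walks determine $R_m$ and the part of $y$ below level $m$, and $\mathbb ER_m\le CN_{m-1}$. Given these walks, the distance from the law of $B_m+R_m$ to the Poisson law with mean $N_m(t)$ is at most
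$$CN_m\pi_{m+1}+C(R_m+1)N_m(t)^{-1/2}.$$
This follows from the Poisson approximation to the binomial and the usual bound for a shift of a Poisson law. The expectations of these errors are summable, so we may couple the levels $m>J$ one after another. ♠

Fix $n$. From now on constants may depend on $n$. Let $t<t'<1$, $s=t'-t$ and $\rho_k=(k+1)^{-s}$. A *peak* of a walk is an interior local maximum of its level. For a walk $\tau$ through the levels $k_0,\dots,k_l$, put
$$a(\tau)=\rho_{k_0}\prod_{i:\,k_i<k_{i-1}}\rho_{k_i}/\rho_{k_{i-1}},$$
and define $b(\tau)$ in the same way from the numbers $1-\rho_k$. Thus $a(\tau)$ is the product of the $\rho_k$ over the local minima, endpoints included, divided by their product over the peaks. Hence $a+b=1$ on walks without peaks. For walks $\alpha,\beta$ starting at one vertex of $U_k$,
$$a(\alpha^{-1}\beta)=\frac{a(\alpha)a(\beta)}{\rho_k},\qquad b(\alpha^{-1}\beta)=\frac{b(\alpha)b(\beta)}{1-\rho_k}.\tag{4}$$

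For $u\in U_k$ and $l\le n$, let $P$ and $P'$ be the laws of the $l$-step $t$-walk and $t'$-walk from $u$. Put $a_0=\rho_k\,dP'/dP$. Let $\emptyset$ stand for a deleted particle, and define
$$V_u:L^2(P)\to L^2\big(\rho_kP'+(1-\rho_k)\delta_\emptyset\big),\qquad V_u\xi(\tau)=\frac{a(\tau)}{a_0(\tau)}\xi(\tau),\qquad V_u\xi(\emptyset)=\frac{\mathbb E_P(b\xi)}{1-\rho_k}.$$

**Lemma 4.** *Let $x$ be $z$-admissible. The product $V=\bigotimes_{u\in x}V_u$ and its partial products have norm at most a constant depending only on $n$. As $k\to\infty$, the product over the particles above level $k$ tends in norm to the operator $\xi\mapsto(\mathbb E\xi)1$. The convergence is uniform in $(z,x)$ and in $s\ge s_0>0$.*

**Proof.** Put $\varepsilon_u=P(\text{peak})+\mathbb E_P\sum_i\pi_{k_i}^2$. Under the stationary measure, the walks at level $m$ at a given time have mass $M_m$. Those with a peak there have mass $M_m\pi_m^2\le2N_{m-1}^2/N_m$. Since $|x\cap U_k|\le2M_k$,
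$$\sum_{u\in x\cap U_k}\varepsilon_u\le C\sum_{m\ge k-n}N_{m-1}^2/N_m,\tag{5}$$
which is summable in $k$. By reversibility, the same estimate holds for two-sided walks through the points of $x$.

Fix $u\in U_k$. Put $g=1-\rho_k\ge s/2$ and $a_1=a^2/a_0$. For $|m-k|\le n$ we have $\rho_m/\rho_k=1+O(s/k)$. Comparing transition probabilities gives
$$a/a_0=\prod_{i<l}\big(1+\pi_{k_i}(\rho_{k_i-1}/\rho_{k_i}-1)\big).$$
Consequently $a$, $a_0$ and $a_1$ are all $\rho_k(1+O(s/k))$, and
$$b\le Cg,\qquad|a+b-1|\le Cg\,1_{\rm peak},\qquad|a-a_0|+|a_1-a|\le Cg\,a_0\sum_i\pi_{k_i}.\tag{6}$$
Now
$$\|V_u\xi\|^2=\mathbb E_P(a_1|\xi|^2)+g^{-1}|\mathbb E_P(b\xi)|^2.\tag{7}$$
In particular $\|V_u\|\le C$. When $k$ exceeds a constant depending only on $n$, we have $1-a_1\ge g/2$. The Cauchy–Schwarz inequality with weight $1-a_1$ then gives
$$\|V_u\|^2\le\max\Big\{1,\ g^{-1}\mathbb E_P\frac{b^2}{1-a_1}\Big\}.$$
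Since $\mathbb E_P(1-a_0)=g$ and
$$\frac{b^2}{1-a_1}=(1-a_0)+2(a+b-1)+\frac{(a-a_0)^2}{a_0}+\frac{(a_1+b-1)^2}{1-a_1},$$
(6) yields $\|V_u\|^2\le1+C\varepsilon_u$. The remaining levels hold a bounded number of particles, so (5) bounds all the finite products.

By (7), the second singular value of $V_u$ is at most $C\rho_k^{1/2}$. Also $\langle V_u1,1\rangle=\mathbb E_P(a+b)=1+O(\varepsilon_u)$. So any finite product $V'$ over particles above level $k$ has norm at most $1+o(1)$, has second singular value $o(1)$, and satisfies $\langle V'1,1\rangle=1+o(1)$. It is therefore within $o(1)$ of $\xi\mapsto(\mathbb E\xi)1$. This proves that the infinite product exists and has the stated properties. ♠

**Proposition 2.** *Each $E_n$ has the bounded compact approximation property. Hence $A$ has the compact approximation property.*

**Proof.** *Step 1: deletion operators.* Let $f$ be local, and extend it by zero off $\Gamma_n$. Let $z,z'\in Z$ have $t<t'$. For a path $\gamma$ over $z$, keep each walk $\tau$ independently with probability $a(\tau)/(a+b)(\tau)$, and call the result $\gamma'$. Put
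$$T_{z,z'}f(\gamma)=w(\gamma)\,\mathbb Ef(z',\gamma'),\qquad w(\gamma)=\prod_{\tau\in\gamma}(a+b)(\tau).$$
Consider any of the measures $\mu_v^j\times\mu_v^{n-j}$. By (5), almost every path has only finitely many walks with peaks, so $w$ is defined. By (5), (6) and independence, $w$ is bounded in $L^4$ and tends to $1$ in $L^2$ as $s\to0$, uniformly in $v$.

Let $v=(z,x)$, and let $x'$ be the thinning of $x$ with probability $\rho_k$ at level $k$. For $\xi\in L^2(\mu_v^j)$ and $\zeta\in L^2(\mu_v^{n-j})$, extended by zero,
$$\iint T_{z,z'}f(\alpha^{-1}\beta)\,\xi(\alpha)\zeta(\beta)=\mathbb E_{x'}\iint f(z',\alpha^{-1}\beta)\,V\xi(\alpha)\,V\zeta(\beta).\tag{8}$$
The integrals on the left are over independent $t$-walks from $x$, and those on the right over independent $t'$-walks from $x'$. For one particle, (8) is immediate from (4). It follows for functions of finitely many particles by taking products, and in general by approximation. By Lemma 4 and the Cauchy–Schwarz inequality, (8) is at most $C\|f\|_j\|\xi\|\|\zeta\|$ in modulus.

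Choose a small $\delta>0$, then a large $K$, and then a small $s_0<\delta$. For $z\in Z$ and
$$(t',\sigma')\in[t+s_0,t+2s_0]\times[\sigma+\delta,\sigma+2\delta],$$
define $z'=(t',\sigma',I_1',I_2',\dots)$ by
$$I'_k=I_k\quad(k\le K),\qquad I_k'=\{m:|m-N_k(t')|\le(2+\sigma')\ell_k\}\quad(k>K).$$
We require $s_0$ to be so small that $|N_k(t')-N_k(t)|\le\delta\ell_k$ for $k\le K$. Then $z'\in Z$ whenever $t',\sigma'<1$. Otherwise put $T_{z,z'}=0$. Let $Tf(z,\gamma)$ be the average of $T_{z,z'}f(\gamma)$ over the rectangle. By (8), $\|Tf\|\le C\|f\|$, where $C$ depends only on $n$.

We check that $Tf\in E_n$. Let $m\ge K$. By (5), outside a set whose measure tends to zero uniformly as $m\to\infty$, no walk of $\gamma$ with a peak goes above level $m$. Take such a $\gamma$ and $k>m$. All but $4N_{k-1}$ of the walks at level $k$ at a given time have $k$ as their lowest level, and so are kept with probability $\rho_k$. The expected number kept is thus within $(2+\sigma)\ell_k+4N_{k-1}$ of $N_k(t')$. By Chebyshev's inequality, the number kept lies outside $I_k'$ with probability at most $C\delta^{-2}N_k^{-1/3}$.

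We may therefore drop the admissibility conditions on $\gamma'$ above level $m$, and the factors of $w$ from walks going above level $m$. This changes $Tf$ by $o(1)$ in every $|\cdot|_j$. The resulting function involves finitely many levels, and averaging over the rectangle makes it continuous in $(t,\sigma)$. It is local, so $Tf\in E_n$, and $T$ extends to $E_n$.

Now take $m=K$ in the same estimates. For $s_0$ small, with probability near one no walk which meets the first $K$ levels is deleted. Then $\gamma'$ is $z'$-admissible with probability near one, and $f(z',\gamma')$ is close to $f(z,\gamma)$. Hence $T$ can be made arbitrarily close to the identity on any finite set of local functions.

*Step 2: the non-compact part.* Fix $T$ and $\varepsilon>0$. In (8), replace the factors of $V$ above level $k$ by $\xi\mapsto(\mathbb E\xi)1$, and average over the rectangle as before. This defines a function $D_jf$. By Lemma 4, we can fix $k$ so that
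$$\|Tf-D_jf\|_j\le\varepsilon\|f\|\qquad(0\le j\le n).\tag{9}$$
Explicitly,
$$D_jf(z,\gamma)=\sum_\alpha1_{j,\alpha}(\gamma)\,c_{j,\alpha}(z,x_j).$$
The sum is finite, and $1_{j,\alpha}$ indicates that $\alpha$ is the set of walks of $\gamma$ which are in the first $k$ levels at time $j$. Each coefficient $c=c_{j,\alpha}$ is a sum, over subsets $\alpha'\subseteq\alpha$, of functions
$$(z,y)\longmapsto\mathop{\rm Av}_{t',\sigma'}\ \psi(t'-t)\,\mathbb E\,h(z',y').\tag{10}$$
Here $\psi=\prod_{\alpha'}a\prod_{\alpha\setminus\alpha'}b$ is continuous, and $y'$ is the thinning of the part of $y$ above level $k$. The value $h(z',y')$ is the integral of $f(z',\alpha'\cup\,\cdot\,)$ over independent $t'$-walks which pass through the particles of $y'$ at time $j$. Testing the kernel of $f$ on indicator functions gives $|h|\le C_k\|f\|$. Formula (10) defines $c(z,y)$ for inadmissible $y$ also.

For $J>k$, let $c^J(z,y)$ be the mean of $c(z,\cdot)$ when the part of $y$ above level $J$ is replaced by that of $\Pi_t$. Define $D_j^J$ by using $c^J$ in place of $c$. The bound from (8) for $D_j$ uses only the factors $V_u$ in the first $k$ levels, and holds whatever the configuration above them. So
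$$\|D_j^Jf\|_j\le C\|f\|,\tag{11}$$
with $C$ depending only on $n$.

Thinning $\Pi_t$ gives $\Pi_{t'}$, which does not depend on $t$. Thus, for each of the finitely many values of $I_1,\dots,I_K$ and of the first $J$ levels of an admissible $y$, the function $c^J$ is a finite sum of averages of the following kind: a fixed continuous function of $t'-t$ times a function of $(t',\sigma')$ bounded by $C_k\|f\|$. These averages are equicontinuous in $(t,\sigma)$ for $\|f\|\le1$. They vanish for $t\ge1-s_0$ and for $\sigma\ge1-\delta$. By the Arzelà–Ascoli theorem, $D_j^J$ is a compact operator from $E_n$ into $C_0(\Gamma_n)$.

Put $d=c-c^J$. We need three facts.

(a) *For local $f$, $d\to0$ uniformly on $\Gamma_0$ as $J\to\infty$.* By (1) and Chebyshev's inequality, as in Step 1, the admissibility conditions in $h$ above a large level may be dropped with a small error in $c$ and in every $c^J$. After this, $c=c^J$ for large $J$. In particular, $c$ and $d$ belong to $C_0(\Gamma_0)$.

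(b) *If $y$ results from an admissible configuration by two steps, then $\mathbb E|d(z,y)|^2=o(1)\|f\|^2$ as $J\to\infty$, uniformly in $z$, the configuration and $f$.* By Lemma 3(ii), we may suppose that $y$ agrees with an independent copy of $\Pi_t$ above level $J$. Then $c^J$ is the conditional mean of $c$, and Lemma 3(i) applies with $\rho=J^{-s_0}$.

(c) Let $y$ result from an admissible $x$ by one step. Let $\bar d$ be the conditional mean of $d(z,y)1_{\{y\text{ admissible}\}}$, given the steps which start in the first $k'$ levels, where $k'>k$. *Then, for all $J$,*
$$\mathbb E\big|d(z,y)1_{\{y\text{ admissible}\}}-\bar d\,\big|^2\le C_k\big((k')^{-s_0}+N_{k'}^{-1/3}\big)\|f\|^2.$$
Indeed, admissibility below level $k'$ is determined by the given steps, and its failure elsewhere is controlled by (1). Lemma 3(i) applies to the remaining particles in $c$. It also applies in $c^J$, where the retention probabilities above $J$ may be taken to be zero.

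There are finitely many possibilities for the given steps in (c), and their probabilities are bounded below. Hence
$$|\bar d|^2\le C_{k'}\int|d|^2\,d\mu^1_{(z,x)}.\tag{12}$$

*Step 3: subtracting it.* For $0\le i,j\le n$ with $|i-j|=1$, put
$$H_jf=D_jf-D_j^Jf=\sum_\alpha1_{j,\alpha}\,d_{j,\alpha}(z,x_j),\qquad H_{j,i}f=\sum_\alpha1_{j,\alpha}\,\bar d_{j,\alpha},$$
where $\bar d$ refers to the step from $x_i$ to $x_j$. These are bounded operators from $E_n$ into $C_0(\Gamma_n)$. By (a), they tend to zero on local functions as $J\to\infty$.

By (c), we can fix $k'$ so that $|H_jf-H_{j,i}f|_i\le\varepsilon\|f\|$ for every $J$. By (b),
$$|H_jf|_l=o(1)\|f\|\quad\text{when }|l-j|\ge2.$$
By (12) and (b),
$$|H_{j,i}f|_l=o(1)\|f\|\quad\text{when }l\ne i,$$
because (12) supplies one step and the passage from $x_l$ to $x_i$ supplies another. Define
$$R=T-\sum_jH_j+\sum_{|i-j|=1}H_{j,i}.$$
For each $l$,
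$$R-D_l^J=(T-D_l)-\sum_{|j-l|=1}(H_j-H_{j,l})-\sum_{|j-l|\ge2}H_j+\sum_{|i-j|=1,\ i\ne l}H_{j,i}.$$
So, for large $J$,
$$\|Rf-D_l^Jf\|_l\le4\varepsilon\|f\|\qquad(0\le l\le n).$$
By (11), $\|R\|\le C+4\varepsilon$. Since the $D_l^J$ are compact, the unit ball splits into finitely many sets on each of which every $D_l^J$ varies by at most $\varepsilon$. Its image under $R$ therefore has a finite $9\varepsilon$-net. Also $Rf\to Tf$ for local $f$ as $J\to\infty$.

*Step 4: passing to compact operators.* We now have a constant $C$ with the following property. For every finite set and every $\varepsilon>0$, some operator of norm at most $C$ is within $\varepsilon$ of the identity on that set, and maps the unit ball to a set with a finite $\varepsilon$-net.

Let $\sum\varepsilon_m$ be small. Choose such operators $R_1,R_2,\dots$ in turn, so that the image of the unit ball under $S_m=R_m\cdots R_1$ has a finite $\varepsilon_m$-net, and $R_{m+1}$ is within $\varepsilon_m$ of the identity on this net. Then $\|S_{m+1}-S_m\|\le(C+2)\varepsilon_m$. The limit of the $S_m$ is compact and lies within $(C+2)\sum\varepsilon_m$ of $R_1$. Thus $E_n$ has the bounded compact approximation property, and Lemma 2 completes the proof. ♠

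This proves part (a) of the theorem. The space $E_1$ is already a Banach lattice which separates the two properties, but the operators just found are obtained by subtraction and need not be positive. A more direct construction gives positivity and uniform convexity together. We start with fresh notation. Fix $1<r<p<\infty$, and put $q=p/r$ and $p'=p/(p-1)$.

There is $\delta>0$ such that, for all large $n$, some linear subspace $C\subseteq\mathbb F_2^n$ has the following properties: $|C|\le2^{n/100}$; non-zero vectors of $C$ have weight at least $n/4$; and non-zero vectors of $C^\perp$ have weight at least $\delta n$. Indeed, take the span of $\lfloor n/100\rfloor$ random vectors. Each non-trivial combination has weight less than $n/4$ with probability at most $e^{-n/8}$. Each non-zero vector lies in $C^\perp$ with probability $2^{-\lfloor n/100\rfloor}$, and for small $\delta$ at most $2^{n/200}$ vectors have weight less than $\delta n$.

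Choose such subspaces $C_k$ for $n_k=n_0+\lceil e^{\sqrt k}\rceil$, where $n_0$ is large. Put $G_k=\mathbb F_2^{n_k}/C_k$ and $G=\prod G_k$, with Haar measure $m$. (Quotients of this kind were used to remove Fourier coefficients of low degree by Khot and Naor [K & N].)

Let $\nu_s$ be the image in $G$ of independent bits, each equal to $1$ with probability $\varphi(s)=(1-e^{-2s/\delta})/2$. Put $T_sf=\nu_s*f$. This is a semigroup. At a character $(\chi_k)$, $\chi_k\in C_k^\perp$, the Fourier coefficient of $\nu_s$ is
$$\exp\Big(-\frac{2s}\delta\sum_k|\chi_k|\Big)\le\prod_{\chi_k\ne0}e^{-2sn_k}.$$
Hence, for $s>0$, $T_s$ is compact on $L^2(G)$, and by interpolation on $L^r(G)$. Also $\nu_s\le2m$ for $s\ge1$.

Let $H_k=G_1\times\dots\times G_{k+1}$ and $h_k=|H_k|$. Identify subsets of $H_k$ with their inverse images in $G$. Put $\beta=1/(2p'+8)$, and let $b_k$ be the largest power of $2$ not exceeding $h_k^\beta$. Let $\mathcal B_k$ be a partition of $H_k$ into blocks of size $b_k$, to be chosen later. For a block $B$, let $m_B$ be the normalized restriction of $m$ to $B$. Define
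$$[f]_k=\int_0^1k^{s-3}\mathop{\rm Av}_{B\in\mathcal B_k}\Big(\int T_s|f|^r\,dm_B\Big)^qds,\qquad\|f\|^p=\|f\|_r^p+\sum_{k\ge1}[f]_k,$$
and let $L$ be the space of those $f\in L^r(G)$ with $\|f\|<\infty$.

**Proposition 3.** *$L$ is lattice isometric to a closed sublattice of a space $L^p(L^r)$, and so is uniformly convex. For some $c>0$, the operators $e^{-ct}T_t$, $t>0$, are positive compact contractions on $L$ which tend strongly to the identity as $t\to0$.*

**Proof.** The embedding sends $f$ to the family consisting of $f$ and the functions $f\cdot(d(\nu_s*m_B)/dm)^{1/r}$, indexed by $(k,B,s)$. Completeness follows from Fatou's lemma, and $L^p(L^r)$ is uniformly convex by [Da]. Jensen's inequality gives $\|f\|\le C\|f\|_p$. Bounded functions are dense in $L$, by dominated convergence.

Let $0<t\le1$. Since $|T_tf|^r\le T_t|f|^r$, and $\nu_s\le2m$ for $s\ge1$, a change of variable gives
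$$[T_tf]_k\le k^{-t}[f]_k+2^qt\,k^{-2}\|f\|_r^p.\tag{13}$$
Thus $\|T_t\|\le e^{ct}$ for some $c$. Strong continuity follows from that on $L^p(G)$.

By (13), $\sum_{k>K}[T_tf]_k\to0$ as $K\to\infty$, uniformly on the unit ball. Each $[\,\cdot\,]_k$ is at most a multiple of $\|\cdot\|_r^p$, and $T_t$ is compact on $L^r(G)$. So $T_t$ is compact on $L$. ♠

**Proposition 4.** *The partitions $\mathcal B_k$ can be chosen so that $L$ does not have the approximation property.*

**Proof.** Put $\bar q=\min(q,2)$ and $\gamma=\beta(\bar q-1)/4$. Call an element of $G_j$ *short* if it has a representative of weight at most $\theta n_j$. Let $D_k$ be the set of elements of $G$ whose first $k$ coordinates are short, and put $\Delta_k=D_k\setminus D_{k+1}$. Since $n_{k+1}=o(\log h_k)$, we can fix $0<\theta\le1/8$ so that $D_k$ consists of at most $h_k^\gamma$ points of $H_k$ for all large $k$.

Define finite rank operators by
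$$u_kf=1_{D_k}*\int_0^1T_sf\,ds.$$
They tend to zero on bounded functions. Their traces are $\int_0^1\nu_s(D_k)\,ds$. These decrease to a positive limit, because Hoeffding's inequality gives $\nu_s(D_k)\ge\prod_j(1-e^{-\theta^2n_j/2})$ when $\varphi(s)\le\theta/2$. It will therefore suffice to arrange that $\sum\|u_k-u_{k+1}\|_\wedge<\infty$.

We first show that
$$\int_0^1\nu_s(\Delta_k)\,ds\le Cn_k^{-1/4}.\tag{14}$$
If $\varphi(s)\le\theta-n_k^{-1/4}$, then coordinate $k+1$ fails to be short with probability at most $e^{-2\sqrt{n_k}}$. If $\varphi(s)\ge\theta+n_k^{-1/4}$, then coordinate $k$ is short with probability at most $e^{-2\sqrt{n_k}}+|C_k|e^{-n_k/32}$. Here we use that adding a non-zero vector of $C_k$ to the random bits gives expected weight at least $n_k/4$. The remaining $s$ form a set of measure $O(n_k^{-1/4})$, and (14) follows.

For $B\in\mathcal B_k$ and signs $\epsilon:B\to\{-1,1\}$, put
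$$\xi_{B,\epsilon}(f)=\int_0^1\!\!\int\epsilon\,T_sf\,dm_B\,ds,\qquad z_{B,\epsilon}=\sum_{g\in B}\epsilon(g)1_{g+\Delta_k}.$$
Then $u_k-u_{k+1}$ is the average of $\xi_{B,\epsilon}\otimes z_{B,\epsilon}$ over $B$ and $\epsilon$. Hölder's inequality gives $\|\xi_{B,\epsilon}\|^p\le k^3h_k/b_k$. Also $|z_{B,\epsilon}|\le M_Be_B$, where $e_B=1_{B+\Delta_k}$, and $M_B$ is $1$ if the sets $g+\Delta_k$ are disjoint and $b_k$ otherwise.

Choose the partitions independently and uniformly at random, with their blocks in random order. Let $k$ be large and let $B$ be the first block of $\mathcal B_k$. Since $\Delta_k+\Delta_k$ has at most $h_k^{2\gamma}$ points,
$$\mathbb EM_B^{p'}\le1+2b_k^{p'+2}h_k^{2\gamma-1}\le3.\tag{15}$$

To estimate $\|e_B\|$, put $F=T_se_B$ and $\tau=b_kh_k^{\gamma-1}$. Then $0\le F\le1$ and $\int F\,dm\le\tau$. For the block $B$ itself, separating equal and unequal pairs of its points gives
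$$\mathbb E\Big(\int F\,dm_B\Big)^q\le\mathbb E\int F\,dm_B\le\nu_s(\Delta_k)+2\tau.\tag{16}$$

Now take any other block $B'\in\mathcal B_j$, for any $j$, and condition on $B$. Let $F_j$ be the conditional expectation of $F$ on $H_j$. Then $X=\int F\,dm_{B'}$ is the sum of $F_j(g)/b_j$ over $g\in B'$. Each point of $B'$ takes any given value with probability at most $2/h_j$, even when one other point is known. Write $X^{\bar q}=X\cdot X^{\bar q-1}$, expand the first factor, and apply Jensen's inequality to the second. This gives
$$\mathbb EX^q\le\mathbb EX^{\bar q}\le2\tau\big(\|F_j\|_\infty/b_j+2\tau\big)^{\bar q-1}.$$
If $h_j\ge h_k^{1/2}$, then $1/b_j\le2h_k^{-\beta/2}$. Otherwise $\|F_j\|_\infty\le h_j\tau\le h_k^{-\beta/2}$. In either case $\mathbb EX^q\le C\tau h_k^{-2\gamma}$. The same bound holds for $\|e_B\|_r^p$, which is at most $\tau^q$.

The block $B$ has weight $b_k/h_k$ in the average over $\mathcal B_k$. Combining these estimates with (14) and (16), we obtain
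$$(h_k/b_k)\,\mathbb E\|e_B\|^p\le C(n_k^{-1/4}+h_k^{-\gamma}).$$
By (15) and Hölder's inequality,
$$\mathbb E\|u_k-u_{k+1}\|_\wedge\le Ck^{3/p}(n_k^{-1/4}+h_k^{-\gamma})^{1/p}.$$
This is summable, so almost every choice of partitions has the required property. ♠

Propositions 3 and 4 prove part (b) of the theorem. When $r=2$, the lattice $L$ is linearly isometric to a subspace of $L^p(0,1)$, since $L^2$ embeds isometrically in $L^p$.

Adjoining a unit to $A$ gives a unital example in part (a). The proof of Proposition 2 gives no bound which is uniform over the whole algebra. I do not know whether a C\*-algebra with the *bounded* compact approximation property must have the approximation property.
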